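\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hdot}{\dot{H}^1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vh}{\vec{h}}
\newcommand{\vg}{\vec{g}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vell}{\boldsymbol{\ell}}
\newcommand{\EMPH}[1]{\medskip\noindent\textit{#1}.}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title[A direct proof of convergence to solitary waves]{A direct proof of
convergence to solitary waves for bounded solutions of the energy-critical
wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

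\begin{document}

\maketitle

\tableofcontents

\section{Introduction}
This note gives a short proof of a theorem of T.~Duyckaerts, C.~Kenig and
F.~Merle \cite{DKM15} on the focusing energy-critical wave equation
\begin{equation}
\label{CP}
\left\{
\begin{gathered}
\partial_t^2u-\Delta u=|u|^{\frac{4}{N-2}}u,\quad x\in\RR^N,\\
(u,\partial_tu)_{\restriction t=0}\in\HHH:=\hdot(\RR^N)\times L^2(\RR^N).
\end{gathered}\right.
\end{equation}
Here $N\in\{3,4,5\}$ and $u$ takes real values. We write $[0,T_+)$ for the
forward lifespan of $u$. The solution \emph{scatters forward in time} if
$T_+=+\infty$ and $u$ approaches a solution of the linear wave equation in
$\HHH$ as $t\to+\infty$.

The basic bounded solutions that do not scatter are the solitary waves. Let
$\Sigma$ be the set of all $Q\in\hdot\setminus\{0\}$ with
$-\Delta Q=|Q|^{\frac4{N-2}}Q$. For $Q\in\Sigma$ and $\vell\in\RR^N$ with
$|\vell|<1$, put
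$$Q_{\vell}(t,x)=Q\left(\frac{x_{\parallel}-t\vell}{\sqrt{1-|\vell|^2}}
+x-x_{\parallel}\right),$$
where $x_{\parallel}$ is the orthogonal projection of $x$ on $\RR\vell$. The
theorem says that such waves appear in every bounded solution that does not
scatter.

\begin{theo}
\label{T:main}
Assume that the solution $u$ of \eqref{CP} is bounded in $\HHH$ on $[0,T_+)$
and does not scatter forward in time. One can find times $t_n\in[0,T_+)$,
scales $\lambda_n>0$, an integer $J\geq1$ and, for $1\leq j\leq J$, a function
$Q^j\in\Sigma$, a velocity $\vell_j$ with $|\vell_j|<1$ and points
$x_{j,n}\in\RR^N$, such that
$$\lim_{n\to\infty}t_n=T_+,\qquad
j\neq k\Longrightarrow\lim_{n\to\infty}\frac{|x_{j,n}-x_{k,n}|}{\lambda_n}=+\infty,$$
and the following two properties hold.
\begin{itemize}
\item For every $T>0$, one has
$[t_n-\lambda_nT,t_n+\lambda_nT]\subset[0,T_+)$ for large $n$, and
\begin{multline}
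\label{CV1}
\lim_{n\to\infty}\int_{-T}^T\int_{\RR^N}
\bigg|\lambda_n^{\frac N2-1}u(t_n+\lambda_nt,\lambda_nx)\\
-\sum_{j=1}^JQ^j_{\vell_j}\Big(t,x-\frac{x_{j,n}}{\lambda_n}\Big)
\bigg|^{\frac{2(N+1)}{N-2}}dx\,dt=0.
\end{multline}
\item For every $R>0$ and every $j$,
\begin{equation}
\label{CV2}
\lim_{n\to\infty}\int_{|x|\leq R}\Big|\lambda_n^{\frac N2}
\nabla_{t,x}u(t_n,x_{j,n}+\lambda_nx)-\nabla_{t,x}Q^j_{\vell_j}(0,x)\Big|^2dx=0.
\end{equation}
\end{itemize}
\end{theo}

\begin{remark}
This is \cite[Theorem 1]{DKM15}, with the interval $[0,T]$ enlarged to
$[-T,T]$. Both $T_+<\infty$ and $T_+=+\infty$ are allowed, and no symmetry or
smallness is assumed.
\end{remark}

\begin{remark}
Beyond textbook analysis, we quote only the local Cauchy theory of \eqref{CP}
and the concentration lemma for the Sobolev embedding. Both are stated in
Subsection \ref{SS:tools}.
\end{remark}

We know of two earlier routes to Theorem \ref{T:main}. The original one
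\cite{DKM15} orders the profiles of the Bahouri--G\'erard decomposition
\cite{BaGe99} and, by means of a double profile decomposition, solves three
successive extremal problems over sequences of times. This produces solutions
with the compactness property. They are analysed with virial identities and
with the exclusion of self-similar blow-up from \cite{KeMe08}, and the times
are then modified several more times.

The second route is to deduce the theorem from the stronger result of
T.~Duyckaerts, H.~Jia, C.~Kenig and F.~Merle \cite{DJKM17} (see also
\cite{Jia15}), the soliton resolution along a sequence of times. Its proof
combines a bound on the energy flux, a Morawetz estimate, profile
decompositions, a further virial identity and channels of energy. For global
solutions it also needs the radiation term constructed in \cite{DKM19}. That
term is used as well in the recent work of X.~Chen, J.~Holmer and S.~Shen
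\cite{CHS26}, who obtain the resolution of global solutions in dimension $3$
along a subsequence of any prescribed sequence of times.

\bigskip

The proof below needs no profile decomposition, no solution with the
compactness property, no flux bound, no channel of energy and nothing from
\cite{DKM19}. After a time reversal if $T_+<\infty$, the problem is localized
in finitely many cones $\{|x-a|\leq t\}$, with $t\to0$ or $t\to+\infty$. The
two cases are then handled together, in three steps.
\begin{enumerate}
\item \emph{The times.} We cut off the self-similar energy slightly outside
the cones, where $u$ is negligible. This gives a Morawetz estimate with no
rate and no boundary term. The times $t_n$ are chosen from it, and are never
modified afterwards.
\item \emph{The scale.} We define $\lambda_n$ by requiring a Strichartz norm
of $u$ on $[t_n,t_n+\lambda_n]$ to equal $1$. This replaces the search for the
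most concentrated profiles.
\item \emph{Strong convergence.} Let $z$ be the difference between the
rescaled solution and its weak limit. By the first step,
$\partial_tz+b\cdot\nabla z$ is small, where $b$ stands for $(x-a)/t$. The
identity \eqref{key} then shows that $\nabla z+b\,\partial_tz$ is small too.
If $|b|<1$, this means strong local convergence in the energy space. If
$|b|=1$, a linear lemma shows that $z$ carries no Strichartz norm. The same
identity and the same lemma give $\lambda_n=o(t_n)$.
\end{enumerate}

Several ideas are borrowed. The scheme ``Morawetz estimate, good times, strong
compactness from a timelike derivative'' is that of J.~Sterbenz and D.~Tataru
for wave maps \cite{StTa10}; see also T.~Tao \cite{Tao08}. For \eqref{CP}, the
Morawetz estimate through a regularized self-similar energy, and its use to
select times, come from \cite{Jia15,DJKM17}, after \cite{KeMe08}. These are
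the works closest to this note. The idea of following a remainder concentrated
on the cone away from the vertex is also in \cite{DJKM17}. Our use of
\eqref{key} is an instance of the compensated compactness of F.~Murat and
L.~Tartar (see \cite{Murat78}). Propositions \ref{P:travel} and
\ref{P:selfsim} and Claim \ref{C:exterior} are known, and we include their
proofs. The simplification lies in the cut-off of step (1) and in the
combination of steps (2) and (3). We do not recover the full decomposition of
\cite{DJKM17}, and the method, unlike that of \cite{DKM15}, does not extend to
the Schr\"odinger equation.

Section \ref{S:invariant} classifies the solutions that are invariant under a
translation or under scaling. Section \ref{S:almost} deals with sequences that
are almost invariant. Theorem \ref{T:main} is deduced in Section
\ref{S:proof}.

\subsection*{Notations}
We set
$$m=\frac{N-2}{2},\quad q=\frac{N+2}{N-2},\quad 2^*=q+1,\quad
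p=\frac{2(N+1)}{N-2},$$
so that $2<q<2^*<p$. We write $f(u)=|u|^{q-1}u$, $F(u)=|u|^{2^*}/2^*$,
$\Box=\partial_t^2-\Delta$, $\vu=(u,\partial_tu)$,
$\nabla_{t,x}u=(\partial_tu,\nabla u)$ and
$$\Lambda u=t\partial_tu+x\cdot\nabla u+mu.$$
A \emph{free wave} is a solution of $\Box v=0$ with data in $\HHH$. For
$K\subset\RR^{1+N}$ and $\Omega\subset\RR^N$,
\begin{gather*}
\|u\|_{X(K)}=\|\mathbf 1_Ku\|_{L^q_tL^{2q}_x}+\|u\|_{L^p(K)},\\
\|(g_0,g_1)\|_{\HHH(\Omega)}=\|\nabla g_0\|_{L^2(\Omega)}
+\|g_0\|_{L^{2^*}(\Omega)}+\|g_1\|_{L^2(\Omega)}.
\end{gather*}
The space $\HHH$ itself carries its Hilbert norm, and $X(I)=X(I\times\RR^N)$
for an interval $I$. The subscript ``loc'' means ``on every bounded set''.

Fix $\chi\in C_c^\infty(B(0,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on
$B(0,1)$, and let $\chi_{y,R}(x)=\chi((x-y)/R)$. For smooth $\zeta$ with
$0\leq\zeta\leq1$, H\"older's inequality gives
\begin{equation}
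\label{cutoff}
\|\zeta\vg\|_{\HHH}\leq\big(1+\|\nabla\zeta\|_{L^N}\big)\|\vg\|_{\HHH(\{\zeta\neq0\})}.
\end{equation}
Note that $\|\nabla\chi_{y,R}\|_{L^N}$ does not depend on $y$ or $R$.

A \emph{solution} on an interval $I$ is a function $u$ such that
$\vu\in C(I,\HHH)$, $u\in X(I')$ for all compact $I'\subset I$, and
$\Box u=f(u)$. In particular $f(u)\in L^1(I',L^2)$, so the multiplier
identities used below are justified by mollifying in $x$. All intervals have
positive length.

\section{Properties of invariant solutions}
\label{S:invariant}
The weak limits in Section \ref{S:proof} will be identified by the next two
propositions. The first is contained in \cite[Lemma 2.6]{DKM12} and the second
in \cite[Section 6]{KeMe08}.

\begin{prop}
\label{P:travel}
Let $|\vell|\leq1$, and let $U\neq0$ be a solution on $I$ with
$\partial_tU+\vell\cdot\nabla U=0$. Then $|\vell|<1$ and $U=Q_{\vell}$ for
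some $Q\in\Sigma$. Moreover $Q_{\vell}$ is a solution on $\RR$.
\end{prop}

\begin{prop}
\label{P:selfsim}
Let $U$ be a solution on $I\subset(0,+\infty)$ such that $\Lambda U=0$, and
$U=0$ for $|x|>t$. Then $U=0$.
\end{prop}

\subsection{Travelling waves}
\begin{proof}[Proof of Proposition \ref{P:travel}]
We have $U(t,x)=\phi(x-t\vell)$ with $\phi\in\hdot\cap L^{2q}\cap L^p$, and
this formula defines a solution on $\RR$. After a rotation,
$\vell=|\vell|\ve_1$. With $x=(x_1,x')$,
$$-(1-|\vell|^2)\partial_1^2\phi-\Delta_{x'}\phi=f(\phi).$$
If $|\vell|<1$, we conclude by rescaling $x_1$.

Suppose $|\vell|=1$. Testing with $\phi$ gives
$\int|\nabla_{x'}\phi|^2=\int|\phi|^{2^*}$. The energy density
$e=\frac12|\nabla_{t,x}U|^2-F(U)$ satisfies
$\partial_te=\Div(\partial_tU\nabla U)$. Hence the integrable vector field
$e(0,\cdot)\ve_1-\partial_1\phi\nabla\phi$ is divergence free. Testing with
$x_1\chi_{0,R}$ and letting $R\to\infty$, we find that its first component
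$\frac12|\nabla_{x'}\phi|^2-F(\phi)$ has integral zero. Since $2^*\neq2$, the
two identities force $\phi=0$, a contradiction.
\end{proof}

\subsection{Self-similar solutions}
We pass to the Poincar\'e ball, as is done for wave maps in
\cite[Section 4]{StTa10} and for Yang--Mills fields in
\cite[Section 6]{OhTa17}. We then use the simplest Carleman inequality.

\begin{proof}[Proof of Proposition \ref{P:selfsim}]
Let $B=B(0,1)$. We have $U(t,x)=t^{-m}\Phi(x/t)$ with
$\Phi\in H^1_0(B)\cap L^{2q}(B)$, and by scaling this formula defines a
solution for all $t>0$.

\EMPH{Step 1. An elliptic equation}
For $\xi\in B$, let
$$g(\xi)=U\Big(\frac{1+|\xi|^2}{2},\xi\Big)
=\Big(\frac{2}{1+|\xi|^2}\Big)^m\Phi(y),\qquad y=\frac{2\xi}{1+|\xi|^2}.$$
The map $\xi\mapsto y$ is a diffeomorphism of $B$. Since $\partial_tU$ is
homogeneous of degree $-N/2$, we have
$2x\cdot\nabla\partial_tU+N\partial_tU=-2t\partial_t^2U$. Therefore
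$$\Delta g=\Delta U+2\xi\cdot\nabla\partial_tU+N\partial_tU+|\xi|^2\partial_t^2U
=\Delta U-\partial_t^2U,$$
with the derivatives of $U$ evaluated at $\big(\frac{1+|\xi|^2}2,\xi\big)$.
This is an identity between linear differential operators acting on $\Phi$, so
it holds for distributions. Thus $-\Delta g=f(g)$ in $B$.

\EMPH{Step 2. Extension by zero}
Let $\omega=1-|\xi|$. Then $1-|y|\approx\omega^2$ and
$dy\approx\omega\,d\xi$. Hardy's inequality
$\int_B\Phi^2(1-|y|)^{-2}dy\leq C\int_B|\nabla\Phi|^2$ and the fact that
$\Phi\in L^{2q}$ give
$$\int_Bg^2\omega^{-3}\,d\xi<\infty,\qquad\int_B|g|^{2q}\omega\,d\xi<\infty.$$
By H\"older's inequality with exponents $4$ and $4/3$, $g\in L^r(B)$ with
$r=\frac{1+3q}{2}>2^*$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{boundary}
\frac1{\eps^2}\int_{0<\omega<2\eps}|g|\,d\xi
\leq C\Big(\int_{0<\omega<2\eps}g^2\omega^{-3}\,d\xi\Big)^{1/2}
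\underset{\eps\to0}{\longrightarrow}0.
\end{equation}
Extend $g$ by $0$ outside $B$. Let $\zeta_\eps$ be smooth, equal to $0$ for
$\omega\leq\eps$ and to $1$ for $\omega\geq2\eps$, with
$|\nabla^k\zeta_\eps|\leq C\eps^{-k}$ for $k\leq2$. Test the equation of
Step 1 with $\zeta_\eps\varphi$, where $\varphi\in C_c^\infty(\RR^N)$, putting
both derivatives on the test function. By \eqref{boundary}, the terms
containing a derivative of $\zeta_\eps$ tend to $0$. Hence $-\Delta g=f(g)$ in
all of $\RR^N$.

\EMPH{Step 3. Vanishing}
If $g\in L^r$ with $r>2^*$, then $g\in W^{2,r/q}$. As long as
$\frac1{r_1}:=\frac qr-\frac2N$ is positive, this gives $g\in L^{r_1}$, and
$\frac1{2^*}-\frac1{r_1}=q\big(\frac1{2^*}-\frac1r\big)$. After finitely many
iterations we get $g\in L^\infty\cap H^2$. For $\tau>0$, the function
$G=e^{\tau\xi_1}g$ satisfies
$$2\tau\partial_1G=\Delta G+\tau^2G+|g|^{q-1}G.$$
It is supported in $\overline B$, so $\|G\|_{L^2}\leq2\|\partial_1G\|_{L^2}$.
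Multiplying by $\partial_1G$ and integrating, we obtain
$$2\tau\|\partial_1G\|_{L^2}^2=\int|g|^{q-1}G\,\partial_1G
\leq2\|g\|_{L^\infty}^{q-1}\|\partial_1G\|_{L^2}^2.$$
For large $\tau$ this implies $G=0$. Thus $\Phi=0$.
\end{proof}

\section{Almost invariant sequences}
\label{S:almost}
\subsection{Standard tools}
\label{SS:tools}
For (F1) see \cite{GiVe95}. Facts (F2)--(F4) follow from (F1) by the usual
contraction argument; see for example \cite[Section 2]{KeMe08} and
\cite[Section 2]{DJKM17}. For (F5) see \cite{Solimini95,Gerard98}.

\begin{itemize}
\item[(F1)] \emph{Strichartz estimates.} For $2<r\leq\infty$, let
$Y_r(I)=L^r(I,L^{\tilde r})$, where $\frac1r+\frac N{\tilde r}=m$. If
$s\in I$, $\vec v(s)\in\HHH$ and $\Box v\in L^1(I,L^2)$, then
$\vec v\in C(I,\HHH)$ and
$$\sup_{t\in I}\|\vec v(t)\|_{\HHH}+\|v\|_{Y_r(I)}
\leq C_r\big(\|\vec v(s)\|_{\HHH}+\|\Box v\|_{L^1(I,L^2)}\big).$$
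\item[(F2)] \emph{Small solutions.} There is $\delta>0$ with the following
properties. If $s\in I$ and $v$ is a free wave with $\|v\|_{X(I)}\leq\delta$,
the solution $u$ with $\vu(s)=\vec v(s)$ exists on $I$ and
$\|u\|_{X(I)}\leq2\|v\|_{X(I)}$. If $\|\vu(s)\|_{\HHH}\leq\delta$, then $u$ is
global and
$\|u\|_{X(\RR)}+\sup_t\|\vu(t)\|_{\HHH}\leq C\|\vu(s)\|_{\HHH}$.
\item[(F3)] \emph{Continuity and scattering.} Let $u$ be a solution on a
compact interval $I\ni s$, and let $\vg_n\to\vu(s)$ in $\HHH$. For large $n$
the solution with data $\vg_n$ at time $s$ exists on $I$, and it converges to
$u$ in $X(I)$ and in $C(I,\HHH)$. A maximal solution that belongs to
$X([0,T_+))$ scatters forward in time.
\item[(F4)] \emph{Finite speed of propagation.} Two solutions on $I$ whose
data at time $s$ agree on $B(y,R)$ coincide on
$\{t\in I,\ |x-y|<R-|t-s|\}$. The same holds for the linear equation, if the
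source terms agree on this set.
\item[(F5)] \emph{Concentration.} If $\{g_n\}_n$ is bounded in $\hdot$ and
does not tend to $0$ in $L^{2^*}$, there are $\mu_n>0$ and $\xi_n\in\RR^N$
such that a subsequence of $\mu_n^mg_n(\xi_n+\mu_n\,\cdot)$ has a nonzero weak
limit in $\hdot$.
\end{itemize}
Observe that $X=Y_q\cap Y_p$ and $Y_\infty=L^\infty_tL^{2^*}_x$. By H\"older's
inequality, for a sequence $\{v_n\}_n$ that is bounded in each $Y_r(I)$,
\begin{equation}
\label{interpolation}
v_n\to0\text{ in }Y_r(I)\text{ for some }r\ \Longrightarrow\ v_n\to0\text{ in }X(I).
\end{equation}

\subsection{Compensated compactness}
\begin{lemma}
\label{L:comp}
Let $\{u_n\}_n$ be a sequence of solutions on a compact interval $I$, with
$\|u_n\|_{X(I)}+\sup_{t\in I}\|\vu_n(t)\|_{\HHH}$ bounded.
\begin{enumerate}
\item[(a)] Along a subsequence, $u_n$ converges in $C(I,L^2_{\loc})$ to a
solution $U$ on $I$.
\item[(b)] Let $z_n=u_n-U$, and let $b:I\times\RR^N\to\RR^N$ be continuous.
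Assume that, on $I\times\RR^N$,
\begin{equation}
\label{hyp_b}
\partial_tz_n+b\cdot\nabla z_n\to0\text{ in }L^2_{\loc},\qquad
(|b|^2-1)_+(\partial_tz_n)^2\to0\text{ in }L^1_{\loc}.
\end{equation}
Then, along a further subsequence and for almost every $s\in I$,
\begin{equation}
\label{at_s}
\Big(|z_n|+|\partial_tz_n+b\cdot\nabla z_n|+|\nabla z_n+b\,\partial_tz_n|\Big)(s)
\to0\text{ in }L^2_{\loc}(\RR^N).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The theorems of Rellich and Ascoli give a limit $U$ in $C(I,L^2_{\loc})$, with
$U\in X(I)$ and $\vec U\in L^\infty(I,\HHH)$. Since $q<2^*$, we have
$f(u_n)\to f(U)$ in $L^1_{\loc}$. Thus $\Box U=f(U)\in L^1(I,L^2)$, and $U$ is
a solution by (F1). This proves (a).

For (b), we start from the pointwise identity
\begin{multline}
\label{key}
|\nabla z+b\,\partial_tz|^2=\big(|\nabla z|^2-(\partial_tz)^2\big)\\
+2\partial_tz\,(\partial_tz+b\cdot\nabla z)+(|b|^2-1)(\partial_tz)^2.
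\end{multline}
Let $\varphi\geq0$ be smooth, with compact support in the interior of
$I\times\RR^N$. Then
$$\iint\varphi\big(|\nabla z_n|^2-(\partial_tz_n)^2\big)
=\iint\varphi\,z_n\Box z_n-\frac12\iint z_n^2\,\Box\varphi\longrightarrow0,$$
because $z_n\to0$ in $C(I,L^2_{\loc})$ and $\Box z_n$ is bounded in
$L^1(I,L^2)$. By \eqref{key} and \eqref{hyp_b},
$\iint\varphi|\nabla z_n+b\,\partial_tz_n|^2\to0$. Fubini's theorem and a
diagonal extraction now give \eqref{at_s}.
\end{proof}

Property \eqref{at_s} is preserved if $\vec z_n(s)$ is multiplied by
$\chi_{0,R}$, since the additional terms are bounded by $C|z_n(s)|$.

\subsection{Dispersion of almost invariant free waves}
\begin{lemma}
\label{L:linear}
Assume either that $b=\vell$ is constant and $I=\RR$, or that $b=x/t$ and
$I=[1,+\infty)$. Let $s\in I$. Let $v_n$ be free waves whose data at time $s$
are bounded in $\HHH$, are supported in a fixed ball, and satisfy \eqref{at_s}
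with $v_n$ in place of $z_n$. Then $\|v_n\|_{X(I)}\to0$.
\end{lemma}

\begin{proof}
\EMPH{Step 1. Almost invariance at all times}
Define $\psi_n$, in the first and in the second case respectively, by the
formulas on the left:
\begin{align*}
\psi_n&=\partial_tv_n+\vell\cdot\nabla v_n,&
\partial_t\psi_n&=\Div(\nabla v_n+\vell\,\partial_tv_n),\\
\psi_n&=t\partial_tv_n+x\cdot\nabla v_n+(N-1)v_n,&
\partial_t\psi_n&=\Div(t\nabla v_n+x\,\partial_tv_n).
\end{align*}
(The second $\psi_n$ is familiar from Morawetz's conformal energy.) The
formulas on the right, and $\Box\psi_n=0$, follow from $\Box v_n=0$. By
assumption, $\vec\psi_n(s)\to0$ in $L^2\times\dot H^{-1}$. The linear flow
preserves this norm, so
\begin{equation}
\label{psi}
\sup_{t\in\RR}\|\psi_n(t)\|_{L^2}\longrightarrow0.
\end{equation}

\EMPH{Step 2. Absence of concentration}
By (F1) and \eqref{interpolation}, it suffices to show that $v_n\to0$ in
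$L^\infty(I,L^{2^*})$. If this fails, (F5) gives $\tau_n\in I$,
$\xi_n\in\RR^N$ and $\mu_n>0$ such that a subsequence of
$$V_n(t,x)=\mu_n^mv_n(\tau_n+\mu_nt,\xi_n+\mu_nx)$$
converges in the sense of distributions to a free wave $V\neq0$. We claim that
\begin{equation}
\label{symmetry}
(\tau+\mu t)\partial_tV+(\xi+\mu x)\cdot\nabla V+(N-1)\mu V=0
\end{equation}
for some $(\tau,\xi,\mu)\neq0$. In the first case, \eqref{psi} gives this with
$(\tau,\xi,\mu)=(1,\vell,0)$. In the second case, \eqref{psi} reads
$$(\tau_n+\mu_nt)\partial_tV_n+(\xi_n+\mu_nx)\cdot\nabla V_n+(N-1)\mu_nV_n
\to0\text{ in }L^\infty_tL^2_x.$$
We divide by $|(\tau_n,\xi_n,\mu_n)|\geq\tau_n\geq1$ and pass to the limit
along a subsequence, which proves the claim.

By \eqref{symmetry}, $V$ is constant along a direction of $\RR^{1+N}$ if
$\mu=0$, and is homogeneous about a point of $\RR^{1+N}$ if $\mu\neq0$.
Neither is possible for a nonzero element of $L^p(\RR^{1+N})$. This
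contradicts (F1).
\end{proof}

\section{Convergence to solitary waves}
\label{S:proof}
\subsection{Preliminaries}
Let $u$ satisfy the assumptions of Theorem \ref{T:main}. If $T_+=+\infty$, we
set $t_*=+\infty$. If $T_+<\infty$, we replace $u(t)$ by $u(T_+-t)$ and set
$t_*=0$. In both cases $u$ is a solution on $(0,T_+)$,
$$M:=\sup_{0<t<T_+}\|\vu(t)\|_{\HHH}<\infty,$$
and, by (F3), $\|u\|_{X(I)}=\infty$ for every interval $I\subset(0,T_+)$ with
endpoint $t_*$. Since $Q_{\vell}(-t,x)=Q_{-\vell}(t,x)$, the conclusion of the
theorem is invariant under time reversal. It is thus enough to prove it for
this $u$, with $t_n\to t_*$.

Outside finitely many cones, the behaviour of $u$ is dictated by finite speed
of propagation. The following statement is proved in Appendix
\ref{A:exterior}. We denote by $d_A(x)$ the distance from $x$ to $A$.

\begin{claim}
\label{C:exterior}
There are a finite nonempty set $A\subset\RR^N$ and $\vh\in\HHH$, with
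$A=\{0\}$ and $\vh=0$ if $t_*=+\infty$, such that for all $\theta>1$,
$$\lim_{t\to t_*}\|\vu(t)-\vh\|_{\HHH(\{d_A>\theta t\})}=0.$$
\end{claim}

The norm of $\vh$ on balls of radius $Rt$ tends to $0$ uniformly as
$t\to t_*$. Hence, for all $\theta>1$ and $R>0$,
\begin{equation}
\label{ext}
\lim_{t\to t_*}\ \sup_{y\in\RR^N}\|\vu(t)\|_{\HHH(B(y,Rt)\cap\{d_A>\theta t\})}=0.
\end{equation}
Note also that $d_A(x)=|x-a|$ on $B(a,Rt)$ if $a\in A$ and $t$ is close to
$t_*$.

\subsection{Choice of the sequence of times}
Let
$$D(t)=\sum_{a\in A}\int_{|x-a|<2t}
\Big(\partial_tu+\frac{x-a}{t}\cdot\nabla u+\frac mtu\Big)^2dx.$$

\begin{lemma}
\label{L:times}
There is a sequence $t_n\to t_*$ such that
\begin{equation}
\label{good}
\lim_{n\to\infty}\ \sup_{0<\mu\leq t_n}\frac1\mu\int_{t_n}^{t_n+\mu}D(t)\,dt=0.
\end{equation}
\end{lemma}

\begin{proof}
\EMPH{Step 1. Morawetz estimate}
Fix $a\in A$ and let $w(s,y)=e^{ms}u(e^s,a+e^sy)$. The term of $D(e^s)$ with
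index $a$ is $\int_{|y|<2}w_s^2\,dy$, where $w_s=\partial_sw$. The pair
$(w,w_s)(s)$ is bounded in $\HHH(B(0,2))$. By \eqref{ext}, it tends to $0$ in
$\HHH(\{\theta<|y|<2\})$ as $e^s\to t_*$, for every $\theta>1$. The equation
becomes
\begin{multline*}
w_{ss}-2y\cdot\nabla w_s-(N-1)w_s\\
=\Div\big(\nabla w-(y\cdot\nabla w)y\big)+y\cdot\nabla w-m(m+1)w+f(w).
\end{multline*}
For $\rho\in C_c^\infty(B(0,2))$, consider the bounded function
$$\EEE_a(s)=\frac12\int\rho\Big(w_s^2+|\nabla w|^2-(y\cdot\nabla w)^2
+m(m+1)w^2-2F(w)\Big)dy.$$
Multiplying the equation by $\rho w_s$ and integrating by parts, we get
\begin{equation}
\label{dE}
-\EEE_a'(s)=\int\Big[(\rho+y\cdot\nabla\rho)w_s^2
-w_s\big((\rho+y\cdot\nabla\rho)y-\nabla\rho\big)\cdot\nabla w\Big]dy.
\end{equation}
Given $\eps\in(0,1)$, choose $\rho$ such that
$$\rho(y)=(1+2\eps-|y|^2)^{-1/2}\quad\text{for }|y|^2\leq1+\eps.$$
On this ball, $\nabla\rho=\rho^3y$, $\rho+y\cdot\nabla\rho=(1+2\eps)\rho^3$
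and $3^{-3/2}\leq\rho^3\leq\eps^{-3/2}$. The integrand of \eqref{dE} is there
equal to
\begin{align*}
\rho^3\big((1+2\eps)w_s^2-2\eps\,w_s\,y\cdot\nabla w\big)
&\geq\rho^3\Big(\frac12w_s^2-2\eps^2(y\cdot\nabla w)^2\Big)\\
&\geq\frac1{11}w_s^2-4\sqrt\eps\,|\nabla w|^2.
\end{align*}
For fixed $\eps$, the contributions of $\{|y|^2>1+\eps\}$ to \eqref{dE} and to
$D(e^s)$ tend to $0$. Thus $\EEE=\sum_{a\in A}\EEE_a$ satisfies
\begin{equation}
\label{morawetz}
-\EEE'(s)\geq\frac1{11}D(e^s)-C\sqrt\eps-o(1)\quad\text{as }e^s\to t_*,
\end{equation}
with $C$ independent of $\eps$. It follows that
$$\liminf_{e^\sigma\to t_*}\int_\sigma^{\sigma+2}D(e^s)\,ds=0.$$
Indeed, otherwise \eqref{morawetz} with a small $\eps$ would give
$\EEE(\sigma)-\EEE(\sigma+2)\geq c>0$ whenever $e^\sigma$ is close to $t_*$,
and $\EEE$ would be unbounded.

\EMPH{Step 2. Selection}
Choose $\sigma_n$ and $\eps_n>0$ with $e^{\sigma_n}\to t_*$, $\eps_n\to0$ and
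$\int_{\sigma_n}^{\sigma_n+2}D(e^s)\,ds\leq\eps_n$. As in F.~Riesz's rising
sun lemma, let $s_n$ be a maximum point on $[\sigma_n,\sigma_n+2]$ of
$$\sigma\longmapsto\int_{\sigma_n}^\sigma D(e^s)\,ds-\eps_n(\sigma-\sigma_n).$$
The maximum is nonnegative, so $s_n\leq\sigma_n+1$. By maximality,
$\int_{s_n}^{s_n+\eta}D(e^s)\,ds\leq\eps_n\eta$ for $0\leq\eta\leq1$. Let
$t_n=e^{s_n}$. For $0<\mu\leq t_n$, we obtain
\[
\int_{t_n}^{t_n+\mu}D(t)\,dt\leq2t_n\,\eps_n\log\Big(1+\frac\mu{t_n}\Big)
\leq2\eps_n\mu.\qedhere
\]
\end{proof}

\subsection{Choice of the scale}
Fix $\{t_n\}_n$ as in Lemma \ref{L:times}. For large $n$, choose $\lambda_n>0$
such that
\begin{equation}
\label{scale}
\|u\|_{X([t_n,t_n+\lambda_n])}=1.
\end{equation}
If $t_*=+\infty$, this is possible because $\|u\|_{X([t_n,+\infty))}=\infty$.
If $t_*=0$, it is possible because $\|u\|_{X([t_n,\eta])}\to\infty$ for every
$\eta\in(0,T_+)$, and this also shows that $\lambda_n\to0$.

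\begin{lemma}
\label{L:scale}
We have $\lambda_n/t_n\to0$.
\end{lemma}

\begin{proof}
Assume that $\lambda_n\geq ct_n$ along a subsequence, with $0<c\leq1$. Let
$I=[1,1+c]$ and, for $a\in A$,
$$u_n^a(t,x)=t_n^mu(t_nt,a+t_nx).$$
By \eqref{scale} and Lemma \ref{L:comp}(a), we may assume that $u_n^a$
converges to a solution $U^a$ on $I$. By \eqref{ext},
\begin{equation}
\label{ext'}
\forall\theta>1,\ \forall R>0,\qquad
\sup_{t\in I}\|\vu_n^{\,a}(t)\|_{\HHH(\{\theta t<|x|<R\})}\longrightarrow0.
\end{equation}
Using \eqref{good} with $\mu=ct_n$ for $|x|<2t$, and \eqref{ext'} for
$|x|\geq2t$, we see that $\Lambda u_n^a\to0$ in $L^2_{\loc}(I\times\RR^N)$.
Hence $\Lambda U^a=0$, and $U^a=0$ for $|x|>t$. By Proposition
\ref{P:selfsim}, $U^a=0$.

Consequently $z_n=u_n^a$ satisfies the first condition in \eqref{hyp_b} with
$b=x/t$. It also satisfies the second one: the region $|x|\leq\theta t$
contributes at most $(\theta^2-1)M^2$, and \eqref{ext'} applies to the rest.
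After extraction, there is therefore a time $s\in I$ at which \eqref{at_s}
holds for every $a\in A$. Let $v_n^a$ be the free wave with data
$\chi_{0,3}\,\vu_n^{\,a}(s)$ at time $s$. By Lemma \ref{L:linear},
$\|v_n^a\|_{X([1,+\infty))}\to0$.

We return to the original variables. Let $\zeta_n=\sum_{a\in A}\chi_{a,3t_n}$.
For large $n$ the terms of this sum have disjoint supports, and
$\zeta_n\vh\to0$ in $\HHH$. Since $s\leq2$, Claim \ref{C:exterior} with
$\theta=3/2$ and \eqref{cutoff} give
$$\vu(st_n)=\zeta_n\vu(st_n)+\vh+o(1)\quad\text{in }\HHH.$$
Let $v_n$ be the free wave with data $\vu(st_n)$ at time
$st_n\in[t_n,t_n+\lambda_n]$, and $v$ the free wave with data $\vh$ at time
$0$. By linearity, scaling and (F1),
$$\|v_n\|_{X([t_n,t_n+\lambda_n])}\leq\sum_{a\in A}\|v_n^a\|_{X([1,+\infty))}
+\|v\|_{X([-\lambda_n,\lambda_n])}+o(1).$$
The right-hand side tends to $0$, since either $\vh=0$ or $\lambda_n\to0$. By
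(F2), this contradicts \eqref{scale}.
\end{proof}

\subsection{Strong local convergence}
From now on we write
$$u_n(t,x)=\lambda_n^mu(t_n+\lambda_nt,\lambda_nx).$$
By Lemma \ref{L:scale}, $u_n$ is defined on any given bounded time interval
for large $n$. Moreover $\|\vu_n(t)\|_{\HHH}\leq M$ and
$\|u_n\|_{X([0,1])}=1$.

\begin{lemma}
\label{L:local}
Let $y_n\in\RR^N$ and $U_n(t,x)=u_n(t,y_n+x)$. Every subsequence has a further
subsequence along which one of the following holds.
\begin{enumerate}
\item[(i)] $U_n\to0$ in $X_{\loc}(\RR^{1+N})$.
\item[(ii)] There are $Q\in\Sigma$ and $|\vell|<1$ such that $Q_{\vell}$ is a
solution on $\RR$, $U_n\to Q_{\vell}$ in $X_{\loc}(\RR^{1+N})$, and
$\nabla_{t,x}U_n(0)\to\nabla_{t,x}Q_{\vell}(0)$ in $L^2_{\loc}(\RR^N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2) and (F4), to obtain (i) it suffices to find a time $s$ such that, for
every $R$, the free wave with data $\chi_{0,R}\vec U_n(s)$ tends to $0$ in
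$X(\RR)$.

We may assume that $d_A(\lambda_ny_n)/t_n$ has a limit in $[0,+\infty]$. If
this limit is larger than $1$, then $\chi_{0,R}\vec U_n(0)\to0$ in $\HHH$ by
\eqref{ext} and Lemma \ref{L:scale}, and (i) holds.

Otherwise, we may assume that $(\lambda_ny_n-a)/t_n\to\vell$ for some
$a\in A$, with $|\vell|\leq1$. By \eqref{good} with $\mu=\lambda_n$,
$$\partial_tU_n+\frac{\lambda_ny_n-a+\lambda_nx}{t_n+\lambda_nt}\cdot\nabla U_n
+\frac{m\lambda_n}{t_n+\lambda_nt}U_n\longrightarrow0
\quad\text{in }L^2_{\loc}([0,1]\times\RR^N).$$
Since $\lambda_n/t_n\to0$, it follows that
$\partial_tU_n+\vell\cdot\nabla U_n\to0$ in the same space. We apply Lemma
\ref{L:comp} on $[0,1]$ with $b=\vell$. The limit $U$ satisfies
$\partial_tU+\vell\cdot\nabla U=0$, so that $z_n=U_n-U$ satisfies
\eqref{hyp_b}. After extraction, \eqref{at_s} holds at some time $s\in[0,1]$.

\EMPH{Case 1: $|\vell|=1$}
By Proposition \ref{P:travel}, $U=0$. Lemma \ref{L:linear} then applies to the
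free waves with data $\chi_{0,R}\vec U_n(s)$ at time $s$, and (i) holds.

\EMPH{Case 2: $|\vell|<1$}
By Proposition \ref{P:travel}, $U=0$ or $U=Q_{\vell}$ with $Q\in\Sigma$. In
both cases $U$ is a solution on $\RR$. Since
$$(1-|\vell|^2)\partial_tz_n=(\partial_tz_n+\vell\cdot\nabla z_n)
-\vell\cdot(\nabla z_n+\vell\,\partial_tz_n),$$
\eqref{at_s} shows that $\partial_tz_n(s)$, and then $\nabla z_n(s)$, tend to
$0$ in $L^2_{\loc}$. Hence $\chi_{0,R}\vec z_n(s)\to0$ in $\HHH$ for every
$R$. By (F3), the solutions with data $\vec U(s)+\chi_{0,R}\vec z_n(s)$ at
time $s$ converge to $U$ in $X(I)$ and in $C(I,\HHH)$, where $I=[s-R,s+R]$. By
(F4), they coincide with $U_n$ for $|x|<R-|t-s|$. As $R$ is arbitrary, we get
(i) if $U=0$ and (ii) otherwise.
\end{proof}

\subsection{End of the proof of Theorem \ref{T:main}}
\leavevmode

\EMPH{Step 1. Extraction of the solitary waves}
Consider a subsequence, together with $J\geq0$ sequences $\{y_{j,n}\}_n$, such
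that $|y_{j,n}-y_{k,n}|\to\infty$ for $j\neq k$ and each $\{y_{j,n}\}_n$
satisfies (ii) of Lemma \ref{L:local}, with limit $Q^j_{\vell_j}$. A solitary
wave does not belong to $X(\RR)$, so its norm in $\HHH$ exceeds $\delta$ by
(F2). Adding the energies of $\vu_n(0)$ on the balls $B(y_{j,n},R)$, which are
disjoint for large $n$, and letting $n\to\infty$ and then $R\to\infty$, we get
$J\delta^2\leq M^2$.

We fix such a subsequence and such a family with $J$ as large as possible, and
we set $x_{j,n}=\lambda_ny_{j,n}$. Then \eqref{CV2} is part of (ii). It
remains to prove \eqref{CV1} and that $J\geq1$.

\EMPH{Step 2. Estimate away from the solitary waves}
Fix $T>0$. For $k\in\ZZ^N$, the truncated double cone
$$K_k=\big\{(t,x):\ |t|\leq T,\ |x-k|<T+N-|t|\big\}$$
contains $[-T,T]\times(k+[0,1]^N)$. Let
\begin{gather*}
\alpha_{n,k}=\|u_n\|_{X(K_k)},\qquad
\beta_{n,k}=\|\vu_n(0)\|_{\HHH(B(k,2T+2N))},\\
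Z_{n,R}=\big\{k\in\ZZ^N:\ |k-y_{j,n}|\geq R\text{ for all }j\big\},\\
\eta(R)=\limsup_{n\to\infty}\ \sup_{k\in Z_{n,R}}\alpha_{n,k}.
\end{gather*}
Then $\eta(R)\to0$ as $R\to\infty$. If not, we could find a subsequence and
points $k_n$ with $|k_n-y_{j,n}|\to\infty$ for all $j$ and
$\alpha_{n,k_n}\geq c>0$. In Lemma \ref{L:local} with $y_n=k_n$, only (ii)
could occur, contrary to the maximality of $J$.

By (F4), $u_n$ coincides on $K_k$ with the solution of
$\Box v=\mathbf 1_{K_k}f(u_n)$ with data $\chi_{k,T+N}\vu_n(0)$. Thus (F1) and
\eqref{cutoff} give
$$\alpha_{n,k}\leq C\beta_{n,k}+C\alpha_{n,k}^q.$$
If $R$ is large, and then $n$ is large, this yields
$\alpha_{n,k}\leq2C\beta_{n,k}$ for all $k\in Z_{n,R}$. The balls $B(k,2T+2N)$
have bounded overlap and $2^*\geq2$, so $\sum_k\beta_{n,k}^{2^*}\leq C(T,M)$.
Let $\Omega_{n,R}$ be the complement of $\bigcup_jB(y_{j,n},R+N)$. It is
covered by the cubes $k+[0,1]^N$ with $k\in Z_{n,R}$. Hence, for large $R$,
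\begin{equation}
\label{far}
\limsup_{n\to\infty}\int_{-T}^T\int_{\Omega_{n,R}}|u_n|^p
\leq\limsup_{n\to\infty}\sum_{k\in Z_{n,R}}\alpha_{n,k}^p
\leq C(T,M)\,\eta(R)^{p-2^*}.
\end{equation}

\EMPH{Step 3. Conclusion}
Let $r_n(t,x)=u_n(t,x)-\sum_{j=1}^JQ^j_{\vell_j}(t,x-y_{j,n})$. Each
$Q^j_{\vell_j}$ belongs to $L^p([-T,T]\times\RR^N)$. By (ii) and the
separation of the centers, $r_n\to0$ in $L^p([-T,T]\times B(y_{j,n},R+N))$ for
every $j$ and $R$. Together with \eqref{far}, this gives
$$\limsup_{n\to\infty}\|r_n\|_{L^p([-T,T]\times\RR^N)}
\leq C\eta(R)^{1-\frac{2^*}p}
+\sum_{j=1}^J\big\|Q^j_{\vell_j}\big\|_{L^p([-T,T]\times\{|x|\geq R\})}.$$
Letting $R\to\infty$, we obtain \eqref{CV1}.

Finally, suppose that $J=0$. Steps 2 and 3 apply with empty sums and unions,
and show that $u_n\to0$ in $Y_p([0,1])$. By (F1), $u_n$ is bounded in every
$Y_r([0,1])$. By \eqref{interpolation}, $\|u_n\|_{X([0,1])}\to0$, which
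contradicts \eqref{scale}. Thus $J\geq1$, and Theorem \ref{T:main} follows.
\qed

\appendix

\section{Behaviour outside the wave cones}
\label{A:exterior}
We give here the proof of Claim \ref{C:exterior}. For $t_*=0$, it follows the
analysis of regular and singular points in \cite[Section 3]{DKM11}.

\EMPH{Step 1. Large $|x|$}
Fix $s\in(0,T_+)$ and let $u^R$ be the solution with data
$(1-\chi_{0,R})\vu(s)$ at time $s$. By \eqref{cutoff} and (F2), $u^R$ is
global for large $R$, and $\sup_t\|\vu^R(t)\|_{\HHH}\to0$ as $R\to\infty$. By
(F4), $u=u^R$ for $|x|>2R+|t-s|$. This proves the claim if $t_*=+\infty$. We
now assume $t_*=0$.

\EMPH{Step 2. Convergence away from a finite set}
Choose $\tau_k\to0$ such that $\vu(\tau_k)$ has a weak limit $\vh$ in $\HHH$,
and such that the measures
$\nu_k=\big(|\nabla_{t,x}u|^2+|u|^{2^*}\big)(\tau_k)\,dx$ converge vaguely to
a finite measure $\nu$. Let $\delta_1>0$ be small. Let $A$ consist of the
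origin and of the finitely many points $a$ with $\nu(\{a\})\geq\delta_1$.

If $y\notin A$, there is $r>0$ with
$\nu\big(\overline{B(y,2r)}\big)<\delta_1$. Fix $k$ such that
$\nu_k(B(y,2r))<\delta_1$ and $\tau_k<r/2$. If $\delta_1$ is small enough,
\eqref{cutoff} and (F2) show that the solution with data
$\chi_{y,r}\vu(\tau_k)$ at time $\tau_k$ is global. By (F4), it equals $u$ on
$(0,\tau_k)\times B(y,r/2)$. Hence $\vu(t)$ has a limit in $\HHH(B(y,r/2))$ as
$t\to0$, and this limit must be $\vh$. By Step 1, the same is true outside a
large ball. A covering argument gives
\begin{equation}
\label{away}
\forall r>0,\qquad\lim_{t\to0}\|\vu(t)-\vh\|_{\HHH(\{d_A>r\})}=0.
\end{equation}

\EMPH{Step 3. Convergence up to the cones}
Let $U$ be the solution with $\vec U(0)=\vh$. It is defined on some interval
$[0,T_0]$ with $0<T_0<T_+$. Fix $r>0$ and a smooth cut-off $\zeta$, equal to
$0$ on $\{d_A\leq r\}$ and to $1$ on $\{d_A\geq2r\}$. Let $U^\tau$ be the
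solution with data $\vh+\zeta(\vu(\tau)-\vh)$ at time $0$. By \eqref{away},
\eqref{cutoff} and (F3), $\vec U^\tau\to\vec U$ in $C([0,T_0],\HHH)$ as
$\tau\to0$. By (F4), $U^\tau(t,x)=u(\tau+t,x)$ if $d_A(x)>2r+t$. Letting
$\tau\to0$ and then $r\to0$, we find that $u=U$ on $\{0<t<T_0,\ d_A(x)>t\}$.
Since $\vec U(t)\to\vh$ in $\HHH$ as $t\to0$, the claim follows. \qed

\end{document}
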